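\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vex}{\operatorname{Vex}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\Run}{\mathsf{Run}}

\title{Approximating games with incomplete information in high dimension:\\ two scenarios versus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a zero-sum stochastic differential game in which one player privately knows which of $I$ scenarios is played and the state is an uncontrolled diffusion in $\R^d$. Its value solves a parabolic equation with a convexity obstacle. We show that the cost of solving this equation changes abruptly between two and three scenarios. For $I=2$ a Monte Carlo scheme computes the value, and an $\eps$-optimal strategy of the informed player, from $\exp(O(\log^{12}(1/\eps)))$ evaluations of the data, whatever the dimension. For $I=3$ every randomized algorithm needs $2^{d/2}$ evaluations to reach an accuracy that is polynomially small in $d$.
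\end{abstract}

\section{Introduction}

In the model of Aumann and Maschler \cite{AM}, chance selects one of $I$ zero-sum games and tells only Player 1 which one it is. Using this knowledge also discloses it. Player 1 therefore has to steer a martingale of beliefs held by his opponent, and the value is computed by taking convex hulls with respect to the belief. For stochastic differential games Cardaliaguet and Rainer \cite{CR,Ca} proved that the value exists and solves a Hamilton--Jacobi--Isaacs equation in which convexity in the belief acts as an obstacle.

Schemes for the deterministic game are due to Cardaliaguet \cite{Ca2} and Souqui\`ere \cite{So}. Our starting point is the probabilistic scheme of Gr\"un \cite{Gr}, which alternates conditional expectations with convex hulls. She proved its convergence and closed her paper with the problem of approximating optimal strategies efficiently. Ba\v nas, Ferrari and Randrianasolo \cite{BFR} made the scheme fully discrete by means of a mesh in the state variable, whose size is exponential in $d$. Fast solvers exist under special structure, for instance for linear-quadratic games \cite{GXR}. Nested simulation removes the mesh, but its cost for accuracy $\eps$ is exponential in a power of $1/\eps$. This contrasts with the equation without obstacle, where multilevel Picard methods solve semilinear heat equations at a cost polynomial in $d$ and $1/\eps$ \cite{HJK}. The game with two scenarios already contains optimal stopping problems, for which Chen and Goldberg \cite{CG} obtained the dimension-free bound $\exp(O(\eps^{-2}))L^{O(1/\eps)}$ with $L$ dates.

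We ask whether any method can do substantially better than nested simulation, and we answer this for games in which the players act on the costs but not on the state. The answer depends on the number of scenarios. With two scenarios, the value and a nearly optimal strategy of the informed player can be computed at a cost quasi-polynomial in $1/\eps$, with a number of evaluations that does not depend on $d$ (Theorem \ref{upper}). With three scenarios, every algorithm suffers from the curse of dimensionality (Theorem \ref{lower}). The lower bound applies a fortiori to the larger class of games with controlled drift studied in \cite{Gr}. To our knowledge neither a subexponential dimension-free upper bound nor such a lower bound was known for this obstacle problem.

Our scheme solves the backward recursion along single paths after subtracting a martingale, and then updates the martingale. This device comes from the dual approach to optimal stopping and control \cite{Ro,HK,BSS}, and it has been iterated in \cite{ChG,BGS}, with termination after as many steps as there are dates. We show that a damped iteration needs only polylogarithmically many steps. The reason is an inequality for totally positive matrices (Proposition \ref{key}), which we prove by the path comparison method of \cite{DS}. Inequalities of the same form for products of general projections are studied in \cite{KKM}; what we need is a constant that grows only logarithmically with the size of the matrix. The lower bound uses a randomly labelled tree whose root is independent of every small set of leaves. Such trees appear in the work of Mossel \cite{Mo} and of Koehler and Mossel \cite{KM}. We construct one whose root determines the value of a game with three scenarios.

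Section 2 contains the model and the known results that we use. Section 3 introduces the scheme for two scenarios and establishes its regularity, and Section 4 proves its convergence. Section 5 treats three scenarios.

\section{Setup}

Throughout, $C$ denotes an absolute constant which may change from line to line.

\subsection{Description of the game}

Let $B$ be a $d$-dimensional Brownian motion and let
\[
X_t=x+\int_0^t\sigma(s,X_s)\,dB_s,\qquad t\in[0,1].
\]
A scenario $\mathbf i\in\{1,\dots,I\}$ is drawn, independently of $B$, from a law $p$ in the simplex $\Delta(I)$ and is told to Player 1. The players choose controls $u,v$ with values in compact subsets $\mathsf U,\mathsf V$ of Euclidean spaces. They observe $B$ and each other's controls. Player 1 pays
\[
\int_0^1 l_{\mathbf i}(s,X_s,u_s,v_s)\,ds+g_{\mathbf i}(X_1).
\]

\noindent{\bf Assumption (A)}
\begin{itemize}
\item[(i)] In the Frobenius norm, $\sigma$ is bounded by $1$ and $1$-Lipschitz in $(t,x)$. It has a bounded inverse.
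\item[(ii)] The functions $l_i$ and $g_i$ are continuous, bounded by $1$, and $1$-Lipschitz in $(t,x)$.
\item[(iii)] For all $(t,x,p)$,
\[
H(t,x,p):=\min_u\max_v\,\langle p,l(t,x,u,v)\rangle=\max_v\min_u\,\langle p,l(t,x,u,v)\rangle .
\]
\end{itemize}
This is the setting of \cite{Gr} with zero drift and normalized constants. The case $\sigma=\mathrm{Id}$, for example, is covered by rescaling, which replaces $\eps$ by $\eps/\sqrt d$. The function $H$ is $1$-Lipschitz in $(t,x)$, and in $p$ for the $\ell^1$ norm.

\subsection{Strategies and value function}

We use the random strategies of \cite[Definition 2.4]{Gr}. Such a strategy produces a control from a private random variable, the Brownian path and the opponent's control, and it reacts to the last two with a positive delay. Player 1 chooses a family $\bar\alpha$ of strategies, one for each scenario, and Player 2 chooses a strategy $\beta$. The expected payment is denoted by $J(x,p,\bar\alpha,\beta)$.

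For $L\in\mathbb N$ put $\tau=1/L$ and $t_k=k\tau$. Let $\bar X_{k+1}=\bar X_k+\sigma(t_k,\bar X_k)(B_{t_{k+1}}-B_{t_k})$, $\bar X_0=x$, be the Euler scheme, and let $P_k$ be its transition operator at step $k$. By the usual Gronwall argument, $\E|X_t-\bar X_k|^2\le C\tau$ for $t\in[t_k,t_{k+1}]$. With $\Vex$ the convex hull in $p$, define
\begin{equation}\label{scheme}
w_L=0,\qquad w_k(x,\cdot)=\Vex\big(P_kw_{k+1}(x,\cdot)+\tau H(t_k,x,\cdot)\big),
\end{equation}
and $V^\tau(x,p)=w_0(x,p)+\langle p,\E g(\bar X_L)\rangle$. Affine functions pass through $\Vex$, so this is the scheme of \cite{Gr} for zero drift.

\begin{thm}[\cite{CR,Ca}, {\cite[Theorem 4.1]{Gr}}]\label{known}
Under (A) the game has a value $V$, which is the unique viscosity solution of
\[
\min\Big\{\partial_tV+\tfrac12\operatorname{tr}(\sigma\sigma^*D_x^2V)+H(t,x,p),\ \lambda_{\min}\big(p,\partial_p^2V\big)\Big\}=0,\qquad V(1,x,p)=\langle p,g(x)\rangle .
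\]
Here $\lambda_{\min}$ is the minimum of the Rayleigh quotient over the tangent cone to $\Delta(I)$ at $p$. Moreover $V^\tau(x,p)\to V(0,x,p)$ as $\tau\to0$.
\end{thm}

\begin{defi}
Let $\xi_0,\xi_1,\dots$ be independent random vectors, independent of $B$. A \emph{belief process} on the grid $(t_k)$ is a sequence $\bp_{-1}=p,\bp_0,\dots,\bp_{L-1}$ in $\Delta(I)$ such that $\bp_k$ is a measurable function of $B|_{[0,t_k]},\xi_0,\dots,\xi_k$ and
\[
\E[\bp_k\mid B,\xi_0,\dots,\xi_{k-1}]=\bp_{k-1}.
\]
We write $\bp(t)=\bp_k$ for $t\in[t_k,t_{k+1})$.
\end{defi}

The following representation is a variant of those in \cite{CR2,Gr2}. We include the short proof.

\begin{lem}\label{rep}
We have $|V^\tau(x,p)-V(0,x,p)|\le CI\sqrt\tau$ and
\begin{equation}\label{eqrep}
V(0,x,p)=\inf_{\bp}\ \E\int_0^1H(t,X_t,\bp(t))\,dt+\langle p,\E g(X_1)\rangle,
\end{equation}
where the infimum runs over the belief processes on all uniform grids.
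\end{lem}

\begin{proof}
For a belief process on $(t_k)$, Jensen's inequality and \eqref{scheme} give
\[
\E w_k(\bar X_k,\bp_{k-1})\le\E w_k(\bar X_k,\bp_k)\le\E\big[\tau H(t_k,\bar X_k,\bp_k)+w_{k+1}(\bar X_{k+1},\bp_k)\big].
\]
Equality holds if $\bp_k$ is drawn from a measurably chosen convex combination attaining the hull in \eqref{scheme}. So $w_0(x,p)$ is the minimum of $\E\sum_k\tau H(t_k,\bar X_k,\bp_k)$ over the belief processes on $(t_k)$. This sum differs from the integral in \eqref{eqrep} by at most $C\sqrt\tau$.

A belief process on any uniform grid is also one on a refinement of $(t_k)$, and sampling it at the times $t_k$ gives a belief process on $(t_k)$. By orthogonality of martingale increments, sampling changes each coordinate by at most $\sqrt\tau$ in $L^2(dt\otimes d\mathbb P)$. Hence $V^\tau$ is within $CI\sqrt\tau$ of the right side of \eqref{eqrep}, and Theorem \ref{known} concludes the proof.
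\end{proof}

\subsection{Algorithms and their cost}

An \emph{algorithm} is a randomized procedure which learns about the game by evaluating, at adaptively chosen points, the functions $\sigma,l,g,H$ and a Borel minimizer $u^*(t,x,p)$ of $\max_v\langle p,l(t,x,\cdot,v)\rangle$. Its \emph{cost} is the maximal number of evaluations. For the upper bound we also count arithmetic operations on real numbers, including draws of uniform and Gaussian variables.

\section{Approximation of the value function for two scenarios}

In this section and the next, $I=2$. We identify $p$ with $p_1\in[0,1]$ and take $L=2^\ell$ with $\ell\ge1$.

\subsection{Numerical scheme}

Let $\bar H$ be the piecewise linear interpolation of $H$ in $p$ at the nodes $j/L$, and let $\bar w_k$ solve \eqref{scheme} with $\bar H$ in place of $H$. Then $|\bar H-H|\le2/L$ and $|\bar w_0-w_0|\le2/L$. Each $\bar w_k(x,\cdot)$ is piecewise linear with the same nodes. Denote by $Y_k(x)\in\R^L$ its vector of slopes, and by $h_k(x)$ the vector of slopes of $\tau\bar H(t_k,x,\cdot)$. On $\R^L$ we use the scalar product $\langle y,y'\rangle=L^{-1}\sum_jy_jy'_j$, so that $|h_k|\le2\tau$.

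Let $\Iso$ map the slopes of a piecewise linear function to the slopes of its convex hull. This map is known as isotonic regression. Then
\begin{equation}\label{Y}
Y_L=0,\qquad Y_k=\Iso(P_kY_{k+1}+h_k).
\end{equation}
Since $\bar w_0(x,0)=\E\sum_k\tau H(t_k,\bar X_k,0)$ is a plain expectation, the task is to compute $Y$.

A \emph{field} is a sequence $W=(W_0,\dots,W_L)$ of bounded Borel maps $\R^d\to\R^L$. Write $\E_{k,x}$ for the expectation when the Euler chain starts from $\bar X_k=x$. We set
\[
m_s[W]=W_s(\bar X_s)-P_{s-1}W_s(\bar X_{s-1}),\qquad
(W,W')_{k,x}=\E_{k,x}\sum_{s=k+1}^L\langle m_s[W],m_s[W']\rangle .
\]
The associated seminorm is $\|W\|_{k,x}$, and $\|W\|=\sup_{k,x}\|W\|_{k,x}\le\sqrt L\,\sup|W|$.

Given a path of the chain and vectors $m=(m_s)$, define $y_s[m]$ along this path by
\begin{equation}\label{path}
y_L=0,\qquad y_s=\Iso\big(y_{s+1}-m_{s+1}+h_s(\bar X_s)\big).
\end{equation}
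By \eqref{Y}, the choice $m=m[Y]$ gives $y_s=Y_s(\bar X_s)$. Thus $Y$ is a fixed point of the operator
\[
(\mathcal TW)_k(x)=\E_{k,x}\,y_k[m[W]] .
\]
Our scheme is the damped iteration $W\mapsto(1-\gamma)W+\gamma\mathcal TW$, with $\gamma\in(0,1)$ fixed in Section 4. It is implemented by two recursive procedures. Let $M=25L^{10}$ and $\Est_0=0$. Every call uses fresh randomness.

\begin{itemize}
\item $\Run_n(k,x)$: simulate a path $\bar X_k=x,\dots,\bar X_L$. For each $s>k$ draw $M$ further independent successors $\bar X_s^{(j)}$ of $\bar X_{s-1}$ and put
\[
\hat m_s=\Est_n(s,\bar X_s)-\frac1M\sum_{j=1}^M\Est_n(s,\bar X_s^{(j)}).
\]
Return $y_k[\hat m]$.
\item $\Est_{n+1}(k,x)$: return the average of $M$ independent copies of $(1-\gamma)\Est_n(k,x)+\gamma\Run_n(k,x)$.
\end{itemize}

\subsection{Regularity of the operator $\mathcal T$}

\subsubsection{Monotonicity}

A \emph{block average} is a matrix which, for some partition of $\{1,\dots,L\}$ into intervals, replaces each coordinate by the mean over its interval. Let $\mathcal A$ be the convex hull of all finite products of block averages. It is closed under products and transposition, and its elements have norm at most $1$.

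\begin{lem}\label{secant}
For $y,y'\in\R^L$ there is $A\in\mathcal A$ with $\Iso(y')-\Iso(y)=A(y'-y)$.
\end{lem}

\begin{proof}
A convex hull is affine between consecutive nodes at which it touches the function. So $\Iso(z)=\Pi z$ for a block average $\Pi$ depending on $z$. The map $\theta\mapsto\Iso(y+\theta(y'-y))$ is continuous and agrees at each point with one of finitely many affine maps. It is therefore piecewise affine, with derivatives of the form $\Pi(y'-y)$. Now integrate over $[0,1]$.
\end{proof}

In particular $\Iso$ is $1$-Lipschitz. As $\Iso(0)=0$, we get $|Y_k|\le2$.

Fix a field $W$ and a starting point $(k,x)$. Put $n_s=m_s[W-Y]$ and $e_s=y_s[m[W]]-Y_s(\bar X_s)$. By Lemma \ref{secant} there are path-dependent matrices $A_s\in\mathcal A$ with
\begin{equation}\label{err}
e_L=0,\qquad e_s=A_s(e_{s+1}-n_{s+1}).
\end{equation}
Let $(\mathcal F_s)$ be the filtration of the chain. By the Markov property,
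\begin{equation}\label{nprime}
n'_s:=m_s[\mathcal TW-Y]=\E[e_s\mid\mathcal F_s]-\E[e_s\mid\mathcal F_{s-1}] .
\end{equation}

\begin{lem}\label{mono}
We have $(\mathcal TW-Y,W-Y)_{k,x}\le\frac12\|W-Y\|_{k,x}^2$.
\end{lem}

\begin{proof}
By \eqref{err}, $|e_{s-1}|^2\le|e_s|^2-2\langle e_s,n_s\rangle+|n_s|^2$. Summing over $s>k$ gives $2\sum\langle e_s,n_s\rangle\le\sum|n_s|^2$. Since $n_s$ is a martingale difference, \eqref{nprime} shows that $\E\langle e_s,n_s\rangle=\E\langle n'_s,n_s\rangle$.
\end{proof}

\subsubsection{An inequality for totally positive matrices}

To turn Lemma \ref{mono} into a rate we need a small Lipschitz constant for $\mathcal T$. The obvious bound from \eqref{err} is of order $L$. The next proposition will give a power of $\ell$. Condition \eqref{TP} is total positivity of order two \cite{Ka}.

\begin{prop}\label{key}
Let $\pi$ be a doubly stochastic $L\times L$ matrix such that
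\begin{equation}\label{TP}
\pi(a,b)\,\pi(a',b')\le\pi(a,b')\,\pi(a',b)\qquad\text{whenever }a\le a',\ b'\le b .
\end{equation}
Then, with $K=C\ell^2$, for all $f,\varphi\in\R^L$,
\[
\sum_j(f_j-\varphi_j)^2\le K\sum_{a,b}\pi(a,b)(f_a-\varphi_b)^2 .
\]
\end{prop}

\begin{proof}
We call a pair $(a,b)$ an edge and regard $\pi$ as a measure on edges. The hypotheses are invariant under transposition and under reversing the order of the indices.

\textbf{Step 1: the flux.} Since $\pi$ is doubly stochastic, for $0\le j\le L$ we can define
\[
\Phi_j=\pi\{a\le j<b\}=\pi\{b\le j<a\}.
\]
We have $|\Phi_j-\Phi_{j-1}|\le1$ and $\Phi_j\le L-j$. For $j\ge1$ let
\[
\mathcal R_j=\{a\le j\le b\},\qquad\mathcal L_j=\{b\le j\le a\},\qquad\mu_j=\min\{\pi(\mathcal R_j),\pi(\mathcal L_j)\}.
\]
Then $\pi(\mathcal L_j)=\Phi_j+\sum_{b\le j}\pi(j,b)$ and $\Phi_j\ge\sum_{b>j}\pi(j,b)$. Together with the transposed statements this gives
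\begin{equation}\label{mu}
\mu_j\ge\max\{1,\Phi_j\}.
\end{equation}
For $(a,b)\in\mathcal L_j$, \eqref{TP} gives $\pi(j,j)\pi(a,b)\le\pi(j,b)\pi(a,j)$. Summing over $\mathcal L_j$ we obtain
\begin{equation}\label{diag}
\pi(j,j)\le1/\mu_j .
\end{equation}
The \emph{length} of an edge $(a,b)$ is $\sum1/\mu_j$, summed over all $j$ between $a$ and $b$ inclusive.

\textbf{Step 2: long edges are rare.} We claim that for some $\Lambda\le C\ell^2$ the edges of length greater than $\Lambda$ have total mass at most $1/4$.

Fix $a_0$ and put $T(r)=\pi\{a\le a_0,\ b>r\}$. Let $a_0\le r<s\le L$ and $G=(r,s]$. Summing \eqref{TP} over $a\le a_0$, $b>s$ and $a',b'\in G$ yields
\[
T(s)\,\pi(G\times G)\le T(r)\,\Phi_s .
\]
Moreover $\pi(G\times G)\ge s-r-\Phi_r-\Phi_s$ and $T(s)\le\Phi_s$. Hence $T(s)\le T(r)/2$ whenever
\begin{equation}\label{barrier}
s-r\ge\Phi_r+3\Phi_s .
\end{equation}
Given $r<L$, let $s$ be the smallest integer greater than $r$ satisfying \eqref{barrier}. It exists because $s=L$ qualifies. For $r<j<s$ we have both $3\Phi_j>j-r-\Phi_r$ and $\Phi_j\ge\Phi_r-(j-r)$. So $3\Phi_j\ge|j-r-\Phi_r|$, and \eqref{mu} gives $\sum_{r<j\le s}1/\mu_j\le C\ell$.

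Start from $r=a_0$ and repeat this construction $2\ell+3$ times, or until $L$ is reached. Since $T(a_0)\le L$, we arrive at an index $s$ with $T(s)\le1/(8L)$ and $\sum_{a_0\le j\le s}1/\mu_j\le\Lambda:=C\ell^2$. Summing over $a_0$, the edges with $a\le b$ and length greater than $\Lambda$ have mass at most $1/8$. Transposition gives the same bound for $a\ge b$, which proves the claim. Edges of length at most $\Lambda$ will be called \emph{short}.

\textbf{Step 3: joining $f_j$ to $\varphi_j$.} Write $D(a,b)=(f_a-\varphi_b)^2$ and $\mathcal D=\sum\pi(a,b)D(a,b)$. By reversal of the order it suffices to sum over those $j$ with $\sum_{b\ge j}\pi(j,b)\ge1/2$. For such $j$, the short edges $(j,b)$ with $b\ge j$ have mass at least $1/4$. There are two cases.

\emph{Case 1: $\sum_{a\ge j}\pi(a,j)\ge1/2$.} For short edges $(j,b)$ and $(a,j)$ with $a,b\ge j$ we use
\[
D(j,j)\le3\,[D(j,b)+D(a,b)+D(a,j)].
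\]
Multiply by $\pi(j,b)\pi(a,j)$ and sum over $a,b$ and $j$. For each $j$ the total weight is at least $1/16$. The first and third terms in the bracket contribute at most $\mathcal D$ each. For the middle term, \eqref{TP} and \eqref{diag} give
\[
\pi(j,b)\pi(a,j)\le\pi(j,j)\pi(a,b)\le\pi(a,b)/\mu_j .
\]
For fixed $b$, the sum of $1/\mu_j$ over the $j\le b$ for which $(j,b)$ is short is at most $\Lambda$. So the middle term contributes at most $\Lambda\mathcal D$.

\emph{Case 2: $\sum_{a\le j}\pi(a,j)\ge1/2$.} Take short edges $(j,b)$ and $(a,j)$ with $a\le j\le b$, and a short edge $(a',b')\in\mathcal L_j$. We use
\[
D(j,j)\le5\,[D(j,b)+D(a',b)+D(a',b')+D(a,b')+D(a,j)]
\]
with the weight $\pi(j,b)\pi(a,j)\pi(a',b')/\pi(\mathcal L_j)$. For each $j$ the total weight is at least $\frac14\cdot\frac14\cdot\frac34$. The first and last terms contribute at most $\mathcal D$ each. For fixed $j$ the third term receives weight at most $\pi(a',b')/\mu_j$, and $j$ lies between the ends of the short edge $(a',b')$. So it contributes at most $\Lambda\mathcal D$. Finally \eqref{TP} gives
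\[
\pi(j,b)\pi(a',b')\le\pi(j,b')\pi(a',b),\qquad\pi(a,j)\pi(a',b')\le\pi(a,b')\pi(a',j).
\]
After summing out the other indices, the second term receives weight at most $\pi(a',b)/\mu_j$ and the fourth at most $\pi(a,b')/\mu_j$. Because $(j,b)$ and $(a,j)$ are short, the sum over $j$ is again at most $\Lambda\mathcal D$ for each of them.

Altogether $\sum_jD(j,j)\le C(1+\Lambda)\mathcal D$.
\end{proof}

\begin{lem}\label{avg}
For all $A\in\mathcal A$ and $f\in\R^L$ we have $|f-Af|^2\le K(|f|^2-|Af|^2)$.
\end{lem}

\begin{proof}
A block average satisfies \eqref{TP}: if the left side is positive, all four indices lie in one block and equality holds. Condition \eqref{TP} says that all $2\times2$ minors are nonnegative, so by the Cauchy--Binet formula it passes to products. If $A$ is a product of block averages, apply Proposition \ref{key} to $\pi=A^*$ and $\varphi=Af$, and note that
\[
\sum_{a,b}\pi(a,b)(f_a-\varphi_b)^2=\sum_af_a^2-\sum_b\varphi_b^2 .
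\]
The result extends to $\mathcal A$ because $|f-Af|^2+K|Af|^2$ is convex in $A$.
\end{proof}

\subsubsection{Lipschitz continuity}

We use a dyadic decomposition of Rademacher--Menshov type. Let $G$ range over the dyadic subintervals of $\{1,\dots,L\}$, with left and right halves $G_-$ and $G_+$. For vectors $b_1,\dots,b_L\in\R^L$ put
\[
b_G=\sum_{s\in G}b_s,\qquad Q(b;G)=\sum_{G'\subseteq G}|b_{G'}|^2,\qquad Q(b)=Q(b;\{1,\dots,L\}).
\]

\begin{lem}\label{bilinear}
Let $A_1,\dots,A_{L-1}\in\mathcal A$ and $A_{r,s}=A_rA_{r+1}\cdots A_{s-1}$, with $A_{r,r}$ the identity. For all sequences $a,b$ of vectors,
\[
\Big|\sum_{r<s}\langle a_r,A_{r,s}b_s\rangle\Big|\le\ell\,(1+K\ell)\,Q(a)^{1/2}Q(b)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $G$ be dyadic with first element $r$. Take a unit vector $f$ and set $f_s=A_{r,s}^*f$. Lemma \ref{avg} gives $|f_s-f_{s'}|^2\le K(|f_s|^2-|f_{s'}|^2)$ for $s\le s'$. Telescoping along the dyadic intervals that contain $s$,
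\[
\sum_{s\in G}\langle f_s,b_s\rangle=\langle f,b_G\rangle+\sum_{G'\subseteq G,\ |G'|\ge2}\big\langle f_{\min G'_+}-f_{\min G'},\,b_{G'_+}\big\rangle .
\]
In each of the at most $\ell$ generations, the squared norms of the differences add up to at most $K$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_{s\in G}A_{\min G,s}\,b_s\Big|^2\le(1+K\ell)\,Q(b;G).
\]
Reversing time and transposing, we also get $|\sum_{r\in G}A_{r,\max G}^*\,a_r|^2\le(1+K\ell)Q(a;G)$.

For each pair $r<s$ there is exactly one $G$ with $r\in G_-$ and $s\in G_+$. With $j=\max G_-$ we have $A_{r,s}=A_{r,j}A_jA_{j+1,s}$. So the pairs belonging to $G$ contribute at most $(1+K\ell)Q(a;G_-)^{1/2}Q(b;G_+)^{1/2}$. Apply the Cauchy--Schwarz inequality in each of the $\ell$ generations.
\end{proof}

\begin{prop}\label{lip}
With $K_1=\ell(\ell+1)(1+K\ell)\le C\ell^5$ we have $\|\mathcal TW-Y\|_{k,x}\le K_1\|W-Y\|_{k,x}$.
\end{prop}

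\begin{proof}
Set $n_s=n'_s=0$ for $s\le k$. By \eqref{err}, $e_r=-\sum_{s>r}A_{r,s}n_s$ for $r\ge k$. Lemma \ref{bilinear} holds on every path, so it does not matter that the $A_s$ depend on the future. Using \eqref{nprime},
\[
\|\mathcal TW-Y\|_{k,x}^2=\E\sum_{r>k}\langle n'_r,e_r\rangle\le\ell(1+K\ell)\,\big(\E Q(n')\big)^{1/2}\big(\E Q(n)\big)^{1/2}.
\]
Martingale differences are orthogonal, so $\E Q(n)=(\ell+1)\|W-Y\|^2_{k,x}$, and likewise for $n'$.
\end{proof}

\section{Convergence}

\begin{thm}\label{upper}
There is an absolute constant $C$ with the following property. Let $I=2$, assume (A), and let $0<\eps\le1/2$ and $N(\eps)=\exp(C\log^{12}(1/\eps))$.
\begin{itemize}
\item[(a)] An algorithm of cost at most $N(\eps)$ computes, for given $x\in\R^d$, a function $\hat V$ with
\[
\E\sup_p|\hat V(p)-V(0,x,p)|\le\eps .
\]
\item[(b)] For given $(x,p)$, Player 1 has a random strategy $\bar\alpha$ which is executed at total cost at most $N(\eps)$ and satisfies
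\[
\sup_\beta J(x,p,\bar\alpha,\beta)\le V(0,x,p)+\eps .
\]
\end{itemize}
In both cases at most $d^2N(\eps)$ arithmetic operations are used.
\end{thm}

\subsection{The value}

Choose $\gamma=1/(2K_1^2)$. Lemma \ref{mono} and Proposition \ref{lip} give
\[
\|(1-\gamma)W+\gamma\mathcal TW-Y\|_{k,x}^2\le\big((1-\gamma)^2+\gamma(1-\gamma)+\gamma^2K_1^2\big)\|W-Y\|_{k,x}^2 .
\]
The factor on the right equals $1-\gamma/2$. Hence
\begin{equation}\label{contr}
\|(1-\gamma)W+\gamma\mathcal TW-Y\|\le(1-\gamma/4)\,\|W-Y\| .
\end{equation}

\begin{prop}\label{mc}
For $n=\lceil12\gamma^{-1}\log L\rceil$ and all $(k,x)$,
\[
\big(\E|\Run_n(k,x)-Y_k(x)|^2\big)^{1/2}\le12L^{-2}.
\]
One call of $\Run_n$ has cost at most $\exp(C\ell^{12})$ and uses at most $d^2\exp(C\ell^{12})$ operations.
\end{prop}

\begin{proof}
Define the field $W^n_k(x)=\E\,\Est_n(k,x)$. We show by induction that
\begin{equation}\label{ind}
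\E|\Est_n(k,x)-W^n_k(x)|^2\le L^{-8}\quad\text{for all }(k,x),\qquad\|W^n-Y\|\le2\sqrt L .
\end{equation}
This holds for $n=0$ because $|Y|\le2$. Assume it for $n$, so that $\|W^n\|\le4\sqrt L$. In a call of $\Run_n$, the difference $\hat m_s-m_s[W^n]$ is the sum of two terms which, given the path, are independent and centred. Therefore
\[
\E|\hat m_s-m_s[W^n]|^2\le L^{-8}+(L^{-8}+16L)/M\le2L^{-8}.
\]
As $\Iso$ is $1$-Lipschitz, $|y_k[m]-y_k[m']|\le\sum_{s>k}|m_s-m'_s|$. This has two consequences. First, $\E\,\Run_n$ is uniformly within $2L^{-3}$ of $\mathcal TW^n$. Second,
\begin{equation}\label{run}
\big(\E|\Run_n(k,x)-Y_k(x)|^2\big)^{1/2}\le2L^{-3}+\sqrt L\,\|W^n-Y\|\le4L .
\end{equation}
So each of the $M$ copies averaged in $\Est_{n+1}$ has variance at most $25L^2$, which gives the first part of \eqref{ind} for $n+1$. The first consequence and \eqref{contr} give
\[
\|W^{n+1}-Y\|\le(1-\gamma/4)\|W^n-Y\|+(\gamma/4)\cdot8L^{-5/2}.
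\]
Since $8L^{-5/2}\le2\sqrt L$, the induction is complete. The last inequality also shows that
\[
\|W^n-Y\|\le2\sqrt L\,e^{-\gamma n/4}+8L^{-5/2},
\]
which is at most $10L^{-5/2}$ for the stated $n$. Insert this in \eqref{run}.

Each level of the recursion makes at most $L^C$ calls to the previous level, besides $L^C$ evaluations and $d^2L^C$ operations. There are $n\le C\ell^{11}$ levels, so the cost is at most $L^{C(n+1)}\le\exp(C\ell^{12})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(a)]
Estimate $\bar w_0(x,0)$ and $\E g(\bar X_L)$ by averages over $L$ Euler paths, estimate $Y_0(x)$ by $\Run_n(0,x)$, and integrate the slopes. By Proposition \ref{mc} and Lemma \ref{rep}, the expected uniform distance to $V(0,x,\cdot)$ is at most $CL^{-1/2}$. Take for $L$ the least power of two above a large multiple of $\eps^{-2}$.
\end{proof}

\subsection{The strategy of the informed player}

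\begin{proof}[Proof of Theorem \ref{upper}(b)]
Player 1 computes the Euler chain from the observed path of $B$ and starts with $\bp_{-1}=p$. At time $t_k$ he needs the function
\[
G_k=P_k\bar w_{k+1}(\bar X_k,\cdot)+\tau\bar H(t_k,\bar X_k,\cdot).
\]
He estimates its slopes by adding to $h_k(\bar X_k)$ the average of $\Run_n(k+1,\cdot)$ over $L^4$ simulated successors of $\bar X_k$. This yields a piecewise linear function $\hat G_k$ such that $\hat G_k-G_k$ is uniformly within $\eta_k$ of a constant, where $\E\eta_k\le14L^{-2}$.

He then finds a splitting $\bp_{k-1}=\lambda_1\pi^1+\lambda_2\pi^2$ which attains $\Vex\hat G_k(\bp_{k-1})$. In scenario $i$ he sets $\bp_k=\p^{\,}\!\pi^j$ with probability $\lambda_j\pi^j_i/(\bp_{k-1})_i$. This is the splitting lottery of \cite{AM}, also used in \cite[Definition 4.2]{Gr}. By Bayes' formula and induction, $(\bp_k)$ has the law of a belief process, and $\bp_k$ is the conditional law of $\mathbf i$ given $B$, the simulations and $\bp_0,\dots,\bp_k$. Moreover
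\[
\E G_k(\bp_k)\le\E\bar w_k(\bar X_k,\bp_{k-1})+2\E\eta_k .
\]
Summing over $k$ gives
\[
\E\sum_k\tau H(t_k,\bar X_k,\bp_k)\le w_0(x,p)+C/L .
\]

Player 1 uses a fixed control on $[0,t_1)$ and the control $u_k=u^*(t_k,\bar X_k,\bp_k)$ on $[t_{k+1},t_{k+2})$. This strategy has delay $\tau$. Fix $\beta$ and $s\in[t_{k+1},t_{k+2})$. The control $v_s$ is determined by $B$, by $\bp_0,\dots,\bp_k$ and by the independent randomization of Player 2. Hence
\[
\E\,l_{\mathbf i}(s,X_s,u_k,v_s)=\E\langle\bp_k,l(s,X_s,u_k,v_s)\rangle\le\E H(t_k,\bar X_k,\bp_k)+C\sqrt\tau .
\]
Integrating and using Lemma \ref{rep}, we obtain $J(x,p,\bar\alpha,\beta)\le V(0,x,p)+C\sqrt\tau$. The strategy makes at most $L^5$ calls of $\Run_n$, and we choose $L$ as in part (a).
\end{proof}

\section{Three scenarios}

\begin{thm}\label{lower}
There is an absolute constant $c>0$ with the following property. For every even $d\ge2$ there is a finite family of games in dimension $d$ with $I=3$, satisfying (A), such that every algorithm of cost less than $2^{d/2}$ misses
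\[
V\big(0,0,(\tfrac25,\tfrac25,\tfrac15)\big)
\]
by more than $d^{-c}$, with probability at least $1/2$, on at least one game of the family. These games have $g=0$ and a common diagonal volatility $\sigma(t)$ with $|\sigma^{-1}|\le d^c$.
\end{thm}

Thus accuracy $\eps$ requires $\exp(\Omega(\eps^{-1/c}))$ evaluations, already in a dimension polynomial in $1/\eps$. The same holds for every $I>3$, by giving the extra scenarios probability zero. In this section \emph{polynomial} means bounded by $d^C$.

\subsection{A hidden walk}

Let $q$ be a prime with $8d\le q\le16d$. We define a directed graph whose vertices are the \emph{points} of $\mathbb F_q^2$ and the \emph{parabolas}
\[
\{(s,\theta_0+\theta_1s+\theta_2s^2):s\in\mathbb F_q\}.
\]
The successors of the point $(\theta_1,\theta_2)$ are the $q$ parabolas with these two coefficients. The successors of a parabola are its $q$ points. We use three facts: the successors of a point partition the plane, a parabola has only one predecessor, and two distinct parabolas share at most two points.

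We label the words of length at most $d$ over $\{1,\dots,q\}$ by vertices. The empty word receives a given point, the \emph{root label}. The $q$ one-letter extensions of a word receive the $q$ successors of its label in a uniformly random order, independently for different words. Words of length $d$ are called \emph{leaves}.

\begin{lem}\label{hidden}
The joint law of the labels of any set of fewer than $2^{d/2}$ leaves does not depend on the root label.
\end{lem}

\begin{proof}
Keep $q$ fixed and argue by induction on the depth $2R$ of the tree, for sets of fewer than $2^R$ leaves. For $R=0$ the set is empty. For $R\ge1$, condition on the labels of the words of length two. The subtrees below these words are then independent trees of depth $2R-2$. At most one of them contains $2^{R-1}$ or more of the chosen leaves, and by induction the others contribute factors that do not depend on their root labels. By the first fact above, the label of the one remaining word is uniform on $\mathbb F_q^2$, whatever the root label.
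\end{proof}

\subsection{Construction of the game}

Fix a labelling. Divide $[0,1]$ into $2d$ equal intervals $S_1,S'_1,\dots,S_d,S'_d$, in this order. During $S_n$ the noise will select the $n$-th letter of a leaf, and during $S'_n$ a cost will be charged.

\textbf{The noise.} Let $\rho_n(t)$ be the distance from $t$ to $\R\setminus S_n$, and let $\sigma(t)$ be diagonal with entries $\rho_n(t)+\eta$, where $0<\eta\le1/(2d)$. Then (A)(i) holds. The variables $Z_n=\int\rho_n\,dB^n$ are independent centred Gaussians with variance $\frac23(4d)^{-3}$. Starting from $x=0$, we have $X_s=Z+\eta B_s$ for $s\in S'_d$.

Cut $\R$ into $q$ intervals of equal probability for $Z_1$. Their products divide $\R^d$ into cells indexed by the leaves. The cell of $Z$ has independent uniform letters, and the $n$-th letter is determined by $Z_n$. Let $\omega_n$ be the label of the word formed by the first $n$ letters. Then $(\omega_n)$ is a random walk on the graph, started at the root label.

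Let $\theta(x)$ be the label of the cell containing $x$. Let $\chi(x)=\min\{1,\operatorname{dist}(x,\mathcal W)/r\}$, where $\mathcal W$ is the union of the cell boundaries. Put
\[
\delta=1/(dq^3),\qquad\Gamma=36\delta^{-2}+1 .
\]
We have $\mathbb P(\operatorname{dist}(Z,\mathcal W)\le2r)\le Crqd^{5/2}$ and $\mathbb P(\eta|B_s|>r)\le d\eta^2/r^2$. So we can choose $r$ and then $\eta$, with $1/r$ and $1/\eta$ polynomial, such that
\begin{equation}\label{read}
\mathbb P\big(\chi(X_s)=1\text{ and }\theta(X_s)=\omega_d\big)\ge1-\frac1{16\Gamma},\qquad s\in S'_d .
\end{equation}

\textbf{Drawing the graph in the plane.} Let $o=(0,0)$ and $\mathcal N_0=\{o\}$. For $1\le n\le d$ let $\mathcal N_n$ be a copy of the set of parabolas if $n$ is odd, and of the set of points if $n$ is even. Give the elements of these layers distinct \emph{heights} in $[1,2]$, at least $\delta$ apart, so that $\mathcal N_0$ has height $2$ and each layer lies below the previous one. Put $\iota(n)=1$ for odd $n$ and $\iota(n)=2$ for even $n$.

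An arc from $\omega\in\mathcal N_{n-1}$ to $\omega'\in\mathcal N_n$ is represented by the element $y\in[1,2]^2$ for which $y_{\iota(n-1)}$ is the height of $\omega$ and $y_{\iota(n)}$ is the height of $\omega'$. Let $\mathcal E_n$ be the set of these elements, and let $\mathcal E_d^\theta\subset\mathcal E_d$ correspond to the arcs ending at $\theta$.

\textbf{The costs.} Fix a smooth $\zeta:\R^2\to[0,1]$ with $\zeta(0)=1$ and support in $(-\frac14,\frac14)^2$. Set
\[
\zeta_n(x,y)=\sum_{a\in\mathcal E_n}\zeta\Big(\frac{y-a}\delta\Big)\quad(n<d),\qquad
\zeta_d(x,y)=\chi(x)\sum_{a\in\mathcal E_d^{\theta(x)}}\zeta\Big(\frac{y-a}\delta\Big).
\]
With $\psi(s)=4\delta^{-2}((3-s)^+)^2$ define, for $y\in[0,\infty)^2$,
\[
\Psi_n(y)=1_{n>1}\,\psi(y_{\iota(n-1)})-1_{n<d}\,\psi(y_{\iota(n)}),\qquad
F_n=\Psi_n+(1-\zeta_n)(\Gamma-\Psi_n).
\]
Since $|\Psi_n|\le\Gamma-1$,
\begin{equation}\label{F}
1-\zeta_n\le F_n-\Psi_n\le2\Gamma(1-\zeta_n).
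\end{equation}
For any $y^1,\dots,y^d$ we also have
\begin{equation}\label{tele}
\sum_{n=1}^d\Psi_n(y^n)=\sum_{n=1}^{d-1}\big[\psi(y^{n+1}_{\iota(n)})-\psi(y^n_{\iota(n)})\big].
\end{equation}
The first term of $F_n$ will force consecutive arcs to share a vertex, and the second will force the belief to represent an arc.

Let $\kappa_n$ be the tent function on $S'_n$ with integral $1$. For $p\in\Delta(3)$ with $p_3>0$ write $y(p)=(p_1/p_3,p_2/p_3)$ and
\[
\tilde H(t,x,p)=\sum_{n=1}^d\kappa_n(t)\,p_3\,F_n(x,y(p)),
\]
and let $\tilde H=0$ when $p_3=0$. The function $F_n-\Gamma$ is smooth in $y$ and supported in $[\frac34,\frac94]^2$, and $\chi$ vanishes on the cell boundaries. So $\tilde H$ is smooth in $p$. Its $p$-derivatives of order at most two have polynomial bounds and polynomial Lipschitz constants in $(t,x)$, uniformly over all labellings.

Let $\Lambda$ be a polynomial bound for $|D_p^2\tilde H|$. Take $\mathsf U=\mathsf V=\Delta(3)$, $g=0$ and, with $e_i$ the vertices of the simplex,
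\[
l_i(t,x,u,v)=\varrho\Big[\tilde H(t,x,v)+\langle D_p\tilde H(t,x,v),e_i-v\rangle+\Lambda\big(|e_i-u|^2-|e_i-v|^2\big)\Big].
\]
We choose $\varrho>0$, with $1/\varrho$ polynomial and independent of the labelling, so that (A)(ii) holds. Then
\[
\langle p,l\rangle/\varrho=\Lambda|p-u|^2+\big[\tilde H(t,x,v)+\langle D_p\tilde H(t,x,v),p-v\rangle-\Lambda|p-v|^2\big].
\]
By Taylor's formula $u=v=p$ is a saddle point. So (A)(iii) holds with $H=\varrho\tilde H$ and $u^*=p$. Every evaluation of the data at $(t,x)$ depends on the labelling only through the single leaf label $\theta(x)$.

\subsection{The value of the game}

\begin{prop}\label{gap}
Let $V_0=V(0,0,(\frac25,\frac25,\frac15))$. If the root label is $o$, then $V_0\le\varrho/40$. Otherwise $V_0\ge6\varrho/40$.
\end{prop}

\begin{proof}
We use the representation \eqref{eqrep}.

\textbf{Step 1: the root label is $o$.} Let $y^0=(2,2)$, and let $y^n$ represent the arc $(\omega_{n-1},\omega_n)$. It is known at the beginning of $S'_n$. It arises from $y^{n-1}$ by lowering the coordinate $\iota(n)$. So the belief with $y(p)=y^{n-1}$ is a convex combination of the belief with $y(p)=y^n$ and the vertex $e_{\iota(n)}$. Perform this splitting at the beginning of $S'_n$, and let beliefs at $e_1$ or $e_2$ stay there at no cost.

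This defines a belief process whose third coordinate has conditional mean $1/5$ given $B$. The sum in \eqref{tele} vanishes, and $\zeta_n(x,y^n)=1$ for $n<d$. By \eqref{F} and \eqref{read}, the cost is at most $\frac\varrho5\cdot2\Gamma\cdot\frac1{16\Gamma}=\varrho/40$.

\textbf{Step 2: a lower bound for any belief process.} Let $\bp$ be a belief process. Its cost is an average, over times $s_n$ in the interior of $S'_n$, of
\[
\varrho\,\E\sum_n\bp(s_n)_3\,F_n\big(X_{s_n},y(\bp(s_n))\big)=\frac\varrho5\,\E^{\mathbb Q}\sum_nF_n(X_{s_n},y^n).
\]
Here now $y^n=y(\bp(s_n))$, and $d\mathbb Q=5\,\bp(s_d)_3\,d\mathbb P$. Fix the $s_n$. The process $\bp$ is a martingale conditionally on $B$, and it does not anticipate $B$. Therefore under $\mathbb Q$ the law of $B$ is unchanged, and the increments of $B$ after $s_n$ are independent of $B|_{[0,s_n]},y^1,\dots,y^n$. Also each coordinate of $(y^n)$ is a nonnegative $\mathbb Q$-supermartingale.

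Since $\psi'\le0$, the supermartingale property shows that the $\mathbb Q$-expectation of the $n$-th term on the right of \eqref{tele} is at least that of
\[
\psi(y^{n+1}_{\iota(n)})-\psi(y^n_{\iota(n)})-\psi'(y^n_{\iota(n)})\,\big(y^{n+1}_{\iota(n)}-y^n_{\iota(n)}\big).
\]
This quantity is nonnegative, and it is at least $1$ if both arguments lie in $[0,3]$ and differ by at least $\delta/2$. Let $\mathcal G$ be the event that $\zeta_n(X_{s_n},y^n)>0$ for all $n\le d$ and $|y^{n+1}_{\iota(n)}-y^n_{\iota(n)}|<\delta/2$ for all $n<d$. With \eqref{F} we conclude that
\[
\E^{\mathbb Q}\sum_nF_n(X_{s_n},y^n)\ge1-\mathbb Q(\mathcal G).
\]

\textbf{Step 3: the root label is not $o$.} Let $\omega'_0=o$, and let $\omega'_n$ be an element of $\mathcal N_n$ whose height is closest to $y^n_{\iota(n)}$. On $\mathcal G$, each $y^n$ is within less than $\delta/4$, in both coordinates, of the representative of an arc. Consecutive arcs share their vertex, because distinct heights are at least $\delta$ apart. So on $\mathcal G$ the sequence $(\omega'_n)$ is a walk from $o$ to $\theta(X_{s_d})$.

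Suppose that $\mathcal G$ occurs and $\theta(X_{s_d})=\omega_d$. Since $\omega'_0\ne\omega_0$, there is an even $n<d$ with $\omega'_n\ne\omega_n$ and $\omega'_{n+2}=\omega_{n+2}$. The parabolas $\omega'_{n+1}$ and $\omega_{n+1}$ are then distinct, and $\omega_{n+2}$ lies on both. Given the past up to $s_{n+1}$, the point $\omega_{n+2}$ is uniform on $\omega_{n+1}$, so for each $n$ this has $\mathbb Q$-probability at most $2/q$. By \eqref{read},
\[
\mathbb Q(\mathcal G)\le\frac d2\cdot\frac2q+\frac1{16\Gamma}\le\frac14 .
\]
Hence $V_0\ge\frac\varrho5\cdot\frac34$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The family consists of the games built from all labellings with root label $o$ or $(0,1)$. Run an algorithm of cost less than $2^{d/2}$ on a random labelling with one of these two root labels. Fix its internal randomness, and let each evaluation reveal the whole leaf label on which it depends. The probability of a given sequence of answers is then the probability that a fixed set of fewer than $2^{d/2}$ leaves carries given labels. By Lemma \ref{hidden}, the output has the same law for both root labels.

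By Proposition \ref{gap}, an output within $\varrho/20$ of $V_0$ is at most $3\varrho/40$ for one root label and at least $4\varrho/40$ for the other. So for one of them the algorithm achieves this accuracy with probability at most $1/2$. The same is then true for at least one labelling. Finally, $1/\varrho$ and $1/\eta$ are polynomial.
\end{proof}

\section{Concluding Remarks and Outlook}

The two theorems reflect a geometric difference between the interval and the triangle. In the interval, a splitting over a segment acts on every belief inside it, and this is the source of total positivity. In the triangle, beliefs can pass one another, so the informed player can be made to follow a walk in an arbitrary layered graph.

Proposition \ref{mc} uses nothing about $\bar X$ except that its transitions can be simulated. It therefore applies to the recursion \eqref{Y} over any Markov chain, including chains which record their whole past. For $H=c(t,x)\min\{p,1-p\}$ this recursion reduces to an optimal stopping problem.

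Several questions remain open. Our bound for two scenarios is quasi-polynomial and its exponent is far from practical; we do not know whether a polynomial bound holds for general $H$. The upper bound does not cover a controlled drift, and we have constructed a strategy only for the informed player. The lower bound concerns algorithms which see the game through evaluations, and it uses a volatility whose ellipticity constant is polynomially small in $d$. It would be interesting to know whether it persists for standard Brownian motion.

\end{document}
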